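\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Unfriendly Partition Conjecture}

\newcommand{\cu}{\mathcal U}
\newcommand{\cf}{\mathcal F}
\newcommand{\clu}{\overline{\mathcal U}}
\newcommand{\sm}{\setminus}

\title{A short proof that rayless graphs\\ have unfriendly partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in full generality, of the theorem of Bruhn, Diestel,
Georgakopoulos and Spr\"ussel on unfriendly partitions of graphs that have a
rank, such as rayless graphs of any cardinality.
\end{abstract}

\section{Introduction}

Colour the vertices of a graph with two colours. The resulting partition is
\emph{unfriendly} if no vertex has more neighbours of its own colour than of
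the other. The central question about such partitions is the following.

\begin{conjecture}
If a graph is countable, then it has an unfriendly partition.
\end{conjecture}

For finite graphs a maximum cut will do, and compactness carries this over to
locally finite graphs. Aharoni, Milner and Prikry~\cite{AMP} showed that
finitely many vertices of infinite degree may be allowed, while Shelah and
Milner~\cite{SM} found uncountable graphs with no unfriendly partition. Bruhn,
Diestel, Georgakopoulos and Spr\"ussel~\cite{BDGS} proved that every such
example must contain a ray:

\begin{theorem}[\cite{BDGS}]\label{rayless}
Rayless graphs of any cardinality have unfriendly partitions.
\end{theorem}

Berger~\cite{Berger} later extended this to graphs without a subdivided
infinite clique, and Aurichi and Real~\cite{AR} treated the countable graphs in
which no ray contains infinitely many vertices of finite degree as well as
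infinitely many of infinite degree. For \emph{countable} rayless graphs there
is a short proof in Diestel's book~\cite[Section~8.5]{Diestel}, which splices
together partitions of an increasing sequence of subgraphs.

The main result of~\cite{BDGS}, stated below as Theorem~\ref{main}, is more
general than Theorem~\ref{rayless}. It says that the ability to extend partial
partitions is inherited along a version of Schmidt's rank~\cite{Schmidt}, from
any suitable class of graphs of rank~$0$. Our purpose is to give a simpler proof
of that result.

In the induction on the rank one meets a finite set $S$ of vertices whose
deletion leaves components of smaller rank. The proof in~\cite{BDGS} continues
with a second transfinite induction, on the number of these components. It
analyses the cofinalities of the degrees in~$S$, groups the components into
blocks, selects compatible partitions for many of the blocks, and then corrects
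their union three times. We show that none of this preparation is needed,
because one can start from an \emph{arbitrary} partition of~$S$. If all the
vertices of $S$ have countable degree, it suffices to flip some of them and to
recolour within $S$ and finitely many components. Vertices of $S$ of
uncountable degree are then added one at a time, each at the cost of one flip
and one recolouring. The induction on the rank is the only transfinite
induction that remains. There is no compactness or pigeonhole argument, and
singular cardinals play no special role.

The idea of flipping vertices of infinite degree and then mending the damage
goes back to~\cite{AMP} and is also used in~\cite{BDGS}. The set $K$ in our
Lemma~\ref{uncountable} is modelled on the last step of the proof
in~\cite{BDGS}, and the set $T$ in Lemma~\ref{countable} resembles the set
called $S_1$ there. What is new here is that two direct applications of this
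idea make up the entire induction step.

Our proofs of Theorems~\ref{rayless} and~\ref{main} are self-contained. In
Section~\ref{secMore} we add a lemma from~\cite{AMP} to recover the following
strengthening of Theorem~\ref{rayless}, and we note that our argument also
works for colourings from lists.

\begin{theorem}[\cite{BDGS}]\label{brush}
If a graph has no unfriendly partition, then it contains a ray and infinitely
many disjoint, possibly trivial, paths from that ray to vertices of infinite
degree.
\end{theorem}

\section{Definitions and statement of main result}\label{secDef}

Our notation follows~\cite{Diestel}, and the notions in this section are those
of~\cite{BDGS}. We assume the axiom of choice. Finite sets count as countable.

A \emph{partition} of a set, or of a graph, assigns to each of its elements, or
vertices, one of the \emph{colours} $0$ and~$1$. To \emph{flip} a set of
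vertices is to change the colour of each of them. The \emph{friends} of a
vertex are its neighbours of the same colour, and its other neighbours are its
\emph{opponents}. A vertex is \emph{happy} unless it has more friends than
opponents. Thus a vertex $v$ of infinite degree is happy exactly when it has
$d(v)$ opponents. We shall use two immediate consequences of these definitions.
\begin{itemize}
\item[(H1)] A happy vertex stays happy if neither it nor any of its opponents
changes colour.
\item[(H2)] If $\gamma$ is an infinite cardinal, then a happy vertex of degree
greater than $\gamma$ stays happy if it keeps its colour and at most $\gamma$
other vertices change theirs.
\end{itemize}

A graph $G$ is \emph{pre-partitionable} if every partition of a set
$U\subseteq V(G)$ extends to a partition of $G$ in which all the vertices
outside $U$ are happy. The case $U=\emptyset$ gives an unfriendly partition.
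Finite graphs are pre-partitionable: in an extension with as few monochromatic
edges as possible no vertex outside $U$ is unhappy, since flipping it would
reduce their number.

A class of graphs is \emph{finitely closed} if it contains all finite disjoint
unions of its members, as well as every graph that arises from a member by
adding finitely many vertices and any edges incident with them. The class $\cf$
of finite graphs is an example.

\begin{definition}
Given a finitely closed class $\cu$, put $\cu(0):=\cu$. For an ordinal $\mu>0$,
let $\cu(\mu)$ consist of the graphs $G$ that have a finite set $S$ of vertices
such that each component of $G-S$ lies in $\bigcup_{\lambda<\mu}\cu(\lambda)$.
Write $\clu$ for the union of all the classes $\cu(\mu)$. The \emph{rank}
$r(G)$ of a graph $G\in\clu$ is the least $\mu$ with $G\in\cu(\mu)$.
\end{definition}

We need two standard facts about the rank, whose proofs we include.

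\begin{lemma}\label{rank}
Let $\cu$ be finitely closed, and let $S$ be a finite set of vertices of a
graph~$G$.
\begin{enumerate}
\item[\rm(i)] If $C_1,\dots,C_n\in\clu$ are components of $G-S$, where
$n\ge1$, then the subgraph $H$ induced by $S$ and these components lies
in~$\clu$, and $r(H)\le\max_i r(C_i)$.
\item[\rm(ii)] If $G\notin\clu$, then some component of $G-S$ is not in~$\clu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu:=\max_i r(C_i)$. If $\mu=0$, then $H\in\cu$ because $\cu$ is
finitely closed. If $\mu>0$, delete from $H$ the set $S$ and, from each $C_i$
of rank~$\mu$, a finite set that leaves only components of smaller rank. All
the remaining components have rank less than~$\mu$, so $H\in\cu(\mu)$.

(ii) Otherwise $G\in\cu(\mu)$ for any $\mu>0$ that exceeds the ranks of all
these components.
\end{proof}

We can now state the theorem that we set out to prove.

\begin{theorem}[{\cite[Theorem~2.3]{BDGS}}]\label{main}
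Let $\cu$ be a finitely closed class of pre-partitionable graphs. Then all the
graphs in $\clu$ are pre-partitionable.
\end{theorem}

Theorem~\ref{rayless} follows by taking $\cu=\cf$, since every rayless graph
lies in~$\overline\cf$~\cite{Schmidt}. Indeed, a graph outside $\overline\cf$
has a component $C_0\notin\overline\cf$, by Lemma~\ref{rank}\,(ii). Pick a
vertex $v_0\in C_0$. For $n=0,1,\dots$ use that lemma again to choose a
component $C_{n+1}\notin\overline\cf$ of $C_n-v_n$, and pick a neighbour
$v_{n+1}$ of $v_n$ in~$C_{n+1}$. Then $v_0v_1\dots$ is a ray.

\section{Proof of the main result}\label{secMain}

Let $G$ be a graph. To \emph{repair} a set $W\subseteq V(G)$ in a partition of
$G$ is to change the colours of some vertices of $W$, and of no others, so that
afterwards all the vertices of $W$ are happy. Call $W$ \emph{repairable} if it
can be repaired in every partition of~$G$. Taking complements, we see that $G$
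is pre-partitionable if and only if all the subsets of $V(G)$ are repairable.

Our first lemma deals with separators whose vertices have countable degree. The
graph itself may have any cardinality.

\begin{lemma}\label{countable}
Let $S\subseteq V(G)$ be finite, and suppose that $S$ together with any
finitely many components of $G-S$ induces a pre-partitionable graph. If
$W\subseteq V(G)$ and all the vertices in $W\cap S$ have countable degree, then
$W$ is repairable.
\end{lemma}

\begin{proof}
By a \emph{piece} we mean the union of $S$ with the vertex sets of finitely
many components of $G-S$. Note that
\begin{equation}\label{piece}
\text{a set is repairable if it and all its neighbours lie in one piece~$P$,}
\end{equation}
because $G[P]$ is pre-partitionable and the vertices of such a set have the
same neighbours in $G[P]$ as in~$G$.

Let a partition of $G$ be given. By~\eqref{piece} we can repair $W\cap V(C)$
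for each component $C$ of $G-S$. As there are no edges between distinct
components, we can make all these repairs at once. This gives a partition $\pi$
in which every vertex of $W\sm S$ is happy.

Let $T$ be the set of vertices in $W\cap S$ that have neighbours in infinitely
many components of $G-S$. Let $F$ be the set of vertices in $T$ that have
opponents, in~$\pi$, in only finitely many components. Since $S$ is finite,
there is a piece $P$ that contains all the neighbours of the vertices in
$(W\cap S)\sm T$ and all the opponents of the vertices in~$F$. Put
\[
K:=(W\cap P)\sm T .
\]
All the neighbours of $K$ lie in~$P$, so $K$ is repairable by~\eqref{piece}.
Starting from~$\pi$, flip $F$ and then repair~$K$. This changes colours only in
$W\cap P$, and it makes the vertices of $K$ happy. Every other vertex $w\in W$
lies in $T$ or outside~$P$.

If $w\in T$, then $w$ now has infinitely many opponents outside~$P$. Indeed, if
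$w\notin F$ it had them in~$\pi$ and has kept them. If $w\in F$, then its
infinitely many neighbours outside $P$ were all friends in~$\pi$, and have
become opponents. Since $w$ has countable degree, it is happy.

If $w\notin P$, then $w$ was happy in~$\pi$. By the choice of $P$ it has no
neighbour in $K$ and had no opponent in~$F$. So it is still happy, by~(H1).
\end{proof}

Our second lemma adds one vertex of uncountable degree. It holds in every
graph.

\begin{lemma}\label{uncountable}
Let $W\subseteq V(G)$, and let $s\in W$ have uncountable degree. If all the
subsets of $W\sm\{s\}$ are repairable, then so is~$W$.
\end{lemma}

\begin{proof}
Given a partition of~$G$, repair $W\sm\{s\}$ and call the result~$\pi$. If $s$
is happy in $\pi$ we are done. If not, let $A$ be the set of its opponents.
Then
\[
\gamma:=\max\{|A|,\aleph_0\}<d(s).
\]
Let $L$ be the set of vertices in $W$ whose degree in $G$ is at most~$\gamma$,
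and let $K$ be the union of the vertex sets of those components of $G[L]$ that
meet~$A$. There are at most $\gamma$ such components. Each has at most $\gamma$
vertices, being connected with all degrees at most~$\gamma$. Hence
$|K|\le\gamma$. As $s\notin L$, the set $K$ is repairable.

Starting from~$\pi$, flip $s$ and then repair~$K$. This changes colours only
in~$W$, and it makes the vertices of $K$ happy. The flip gives $s$ as many as
$d(s)$ opponents, so by~(H2) it is happy after the repair. Every other vertex
$w\in W$ was happy in~$\pi$. If $d(w)>\gamma$, it is still happy by~(H2). If
$d(w)\le\gamma$, then $w\in L\sm K$, so $w$ is not in $A$ and has no neighbour
in~$K$. Thus none of its opponents has changed colour, and it is still happy
by~(H1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply induction on the rank of $G\in\clu$. Graphs of rank $0$ are
pre-partitionable by assumption. If $r(G)>0$, choose a finite set $S$ such that
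all the components of $G-S$ have rank less than~$r(G)$. The graph induced by
$S$ and finitely many of these components is finite or, by
Lemma~\ref{rank}\,(i), has rank less than~$r(G)$. In either case it is
pre-partitionable, so Lemma~\ref{countable} applies to~$S$.

It follows that every $W\subseteq V(G)$ is repairable, by induction on the
finite number of vertices of uncountable degree in $W\cap S$:
Lemma~\ref{countable} starts the induction, and Lemma~\ref{uncountable} is the
induction step. Hence $G$ is pre-partitionable.
\end{proof}

\section{Beyond rayless graphs}\label{secMore}

The further applications in~\cite[Section~4]{BDGS} use only the statement of
Theorem~\ref{main}, so they carry over unchanged. As an illustration we derive
Theorem~\ref{brush}, along the lines of~\cite{BDGS}. We need the following
special case of~\cite[Lemma~3]{AMP}.

\begin{lemma}[\cite{AMP}]\label{AMP}
A countable graph in which all but finitely many vertices have finite degree is
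pre-partitionable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{brush}]
The graphs in Lemma~\ref{AMP} form a finitely closed class~$\cu$. Let $G$ have
no unfriendly partition. Then $G\notin\clu$ by Theorem~\ref{main}, so $G$ has a
component $C_0\notin\clu$. Pick a vertex $u_0\in C_0$.

Suppose we have chosen a connected subgraph $C_n\notin\clu$ and a vertex
$u_n\in C_n$. Connected locally finite graphs are countable and hence lie
in~$\cu$, so $C_n$ has a vertex $v_n$ of infinite degree. Let $P_n$ be a
$u_n$--$v_n$ path in~$C_n$. By Lemma~\ref{rank}\,(ii) there is a component
$C_{n+1}\notin\clu$ of $C_n-V(P_n)$. As $C_n$ is connected, it has an edge
$x_nu_{n+1}$ with $x_n\in P_n$ and $u_{n+1}\in C_{n+1}$.

The paths $P_n$ are disjoint. Therefore $u_0P_0x_0u_1P_1x_1\dots$ is a ray, and
the paths $x_nP_nv_n$ link it disjointly to vertices of infinite degree.
\end{proof}

Finally, our proof does not require the same two colours to be available at all
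vertices. Give each vertex its own list of two colours, let a partition be a
choice of one colour from each list, and let a flip move a vertex to the other
colour in its list. Then (H1) and (H2) remain true, and finite graphs are
pre-partitionable for the same reason as before. The only other fact about
colours used in Section~\ref{secMain} is that when a vertex is flipped, those
of its friends that keep their colour become its opponents. This holds for
lists too. So every rayless graph can be coloured from any lists of size two in
such a way that all its vertices are happy. In the terminology of Anholcer,
Bosek and Grytczuk~\cite{ABG}, who conjectured this property for all countable
graphs, rayless graphs are \emph{majority $2$-choosable}.

\end{document}
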